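# A short proof of the asymptotics of planar orthogonal polynomials for truncated unitary matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Deaño, McLaughlin, Molag and Simm used Riemann–Hilbert steepest descent to find the asymptotics, in the whole plane, of the orthogonal polynomials for the weight $(1-|z|^2)^{\alpha-1}|z-x|^\gamma$ on the unit disc. We give an elementary proof, valid for all complex $\gamma$ with $\operatorname{Re}\gamma>-2$. Splitting one Laurent series writes the polynomial exactly as a sum of two terms. Cauchy's formula controls the first term, and Hankel's integral for $1/\Gamma$ evaluates the second. Their theorem on moments of the characteristic polynomial then follows from a Möbius change of variables.

## 1. Results

Let $N=N_n>n$ be integers with $\mu=n/N\to\tilde\mu\in(0,1)$, and put $\alpha=N-n$. On the unit disc $\mathbb D$ consider
$$d\nu(z)=(1-|z|^2)^{\alpha-1}|z-x|^\gamma\,d^2z,\qquad \operatorname{Re}\gamma>-2 .$$
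Let $\pi_n$ be the monic polynomial $p$ of degree $n$ satisfying
$$\int_{\mathbb D}p(z)\,\bar z^k\,d\nu(z)=0\qquad(0\le k<n).\tag{1}$$
For non-real $\gamma$, its existence is part of the theorem. For $x>0$ put $P_n(z)=x^{-n}\pi_n(xz)$.

We write
$$a=\frac\gamma2,\qquad t=x^2,\qquad \Lambda=n\,\frac{1-t/\mu}{1-t}=n-\frac{\alpha t}{1-t},\qquad \zeta=\Lambda(z-1),$$
and, with principal branches,
$$A(z)=z^n\Big(\frac z{z-1}\Big)^a,\qquad W(z)=\Big(\frac{1-tz}{1-t}\Big)^{\alpha+a}.$$
The function $A$ is holomorphic and zero-free off $[0,1]$, and $W$ is holomorphic and zero-free in $|z|<1/t$. On a cut, formulas are read as limits from either side. We also need the entire function [DLMF, §§8.2, 8.7]
$$E_a(\zeta)=\sum_{k\ge0}\frac{\zeta^k}{\Gamma(a+k+1)}=\zeta^{-a}e^\zeta\Big(1-\frac{\Gamma(a,\zeta)}{\Gamma(a)}\Big).$$

**Uniformity.** Fix $0<x_*<\sqrt{\tilde\mu}$, a compact set $K\subset\{\operatorname{Re}a>-1\}$, and numbers
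$$\delta>0,\qquad 1<r<R<\tilde\mu/x_*^2,\qquad 0<\eta\le r-1 .$$
All statements hold for large $n$, uniformly in $0<x\le x_*$, in $a\in K$, and in $z$ in the stated region. The constants $C,c>0$ may change from line to line. Note that $cn\le\Lambda\le n$.

Let $\Gamma_1$ be the Jordan curve through $1$ on which $|z|=|(1-t)/(1-tz)|^{1/\tilde\mu-1}$. We check in Section 3 that it exists and lies in $\overline{\mathbb D}$. Let $U$ be its $\eta$-neighbourhood, so that $U\subset\{|z|\le r\}$.

**Theorem 1.** *For large $n$ the polynomial $P_n$ exists, is unique, and satisfies the following.*

*(a) For $z\in\operatorname{Ext}\Gamma_1\setminus U$,*
$$P_n(z)=A(z)\big(1+O(e^{-cn})\big).$$

*(b) For $z\in\operatorname{Int}\Gamma_1\setminus U$,*
$$P_n(z)=\frac1{W(z)}\Big[\frac{\Lambda^{a-1}}{\Gamma(a)(1-z)}\big(1+O(n^{-1})\big)+O(e^{-cn})\Big].$$
*The term $O(e^{-cn})$ can be omitted if $0\notin K$.*

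*(c) For $|z-1|\le\delta/n$,*
$$P_n(z)=\frac{\Lambda^a}{W(z)}\big(E_a(\zeta)+O(n^{-1})\big).$$

*(d) For $|z|\le r$ and $|z-1|\ge\delta/n$, in particular on the rest of $U$,*
$$P_n(z)=A(z)\big(1+O(e^{-cn})\big)+\frac{\Lambda^{a-1}}{\Gamma(a)(1-z)W(z)}\Big(1+O\Big(\frac1{n|z-1|}\Big)\Big).$$

This is the main theorem of Deaño, McLaughlin, Molag and Simm [DMMS, Theorem 1.1], with four corrections to the statement printed in the arXiv version. Section 6 shows that each correction is necessary.

1. The printed interior formula fails at $\gamma=0$. This accounts for the last term in (b).
2. The formula near $1$ needs the lower incomplete gamma function in place of the upper one. Its error is a relative error away from the zeros of $E_a$, but not at those zeros.
3. The last error in (d) is printed as $O(1/n)$, which fails as $z$ approaches $1$. Proposition 5 restores the accuracy $O(1/n)$ in the whole region by correcting the main term.
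4. The printed formulas have $\tilde\mu$ in place of $\mu$ in $\Lambda$. This is harmless when $\mu-\tilde\mu=O(1/n)$, but not in general.

We also prove [DMMS, Theorem 1.4], exactly as stated there.

**Theorem 2.** *Let $B_n$ be the upper left $n\times n$ block of a Haar unitary $N\times N$ matrix, and let $G$ be the Barnes function. Uniformly for $0\le x\le x_*$ and $\gamma/2\in K$,*
$$\mathbb E|\det(B_n-x)|^\gamma=n^{\gamma^2/8}\mu^{\gamma n/2}\Big(\frac{1-\mu}{1-x^2}\Big)^{\alpha\gamma/2}\frac{(2\pi)^{\gamma/4}}{G(1+\gamma/2)}\Big(\frac{\sqrt{1-\mu}}{1-x^2}\Big)^{\gamma^2/4}\big(1+O(n^{-1})\big).$$

The separate Painlevé V result of [DMMS], for fixed $\alpha$, is not considered here.

### Previous proofs

The only earlier proof of Theorem 1 that I know is the one in [DMMS]. It sets up a $2\times2$ Riemann–Hilbert problem, constructs a $g$-function, opens lenses, builds a global parametrix and sums a Neumann series. It also needs a global conformal analysis of the phase. The proof of Theorem 2 there uses a second family of polynomials, a Christoffel–Darboux formula, and all four entries of the matrix solution.

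That argument already simplifies the treatment of the Gaussian weight by Lee and Yang [LY] and by Webb and Wong [WW], because it avoids their local parametrices. The general theory of Hedenmalm and Wennman [HW] describes planar orthogonal polynomials near and outside the boundary of the droplet, whereas the curve $x\Gamma_1$ lies strictly inside it. For even integers $\gamma$, Theorem 2 was obtained by duality in [SSD].

### What is new

The contribution is the proof, which uses none of the constructions just listed. It rests on an exact scalar identity $P_n=Ah+g/W$, whose two terms are the two terms of (d).

- One inequality gives existence, uniqueness and $h\approx1$. The only contours it needs are a circle and a thin loop around $[0,1]$.
- One linear rescaling of that loop evaluates $g$, for all $a$ at once and up to the cut.
- Theorem 2 needs only one coefficient of $P_n$.

The estimates are also uniform as $x\to0$ and as $z\to\infty$, and (d) holds on a full disc.

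Several ingredients are known. The reduction to a contour by Green's theorem comes from [BBLM], and for this weight from [DS, DMMS]; we reprove it. Coupled scalar equations such as (4) and (5) are classical for Toeplitz problems [B, GC, MMS], and here they replace the small-norm problem of [DMMS]. Keeping the contour off the branch point follows [DMMS]. Placing it at distance of order $1/n$ is the standard device of singularity analysis [FO]. Differentiating a partition function in the position of the charge, and reading the result from the polynomial at infinity, was done for Gaussian weights in [BSY, BYY].

## 2. An exact two-term identity

**Lemma 3.** *Let $p$ be a polynomial of degree at most $n$ satisfying (1), and put $P(z)=x^{-n}p(xz)$. Then*
$$P=Ah+g/W,\tag{2}$$
*where $h$ is holomorphic in $|z|<1/t$, and $g$ is holomorphic off $[0,1]$ with $g(\infty)=0$.*

*Proof.* For $k\ge0$ put
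$$F(z)=|z-x|^{2a}(\bar z-x)^{k+1}\int_0^1\tau^{a+k}\big[1-xz-\tau z(\bar z-x)\big]^{\alpha-1}d\tau .$$
Expand the bracket in powers of $\tau$ and use
$$\bar\partial\big[|z-x|^{2a}(\bar z-x)^{j+1}\big]=(a+j+1)|z-x|^{2a}(\bar z-x)^j .$$
The factor $a+j+1$ cancels $\int_0^1\tau^{a+j}d\tau$, so
$$\bar\partial F=(\bar z-x)^k|z-x|^{2a}(1-|z|^2)^{\alpha-1}.$$
On $|z|=1$ the bracket equals $(1-\tau)(1-xz)$, and $|z-x|^{2a}=(1-xz)^a(1-x/z)^a$. Green's theorem therefore gives
$$\int_{\mathbb D}p(z)(\bar z-x)^k\,d\nu=\frac{\mathrm B(a+k+1,\alpha)}{2i}\oint_{|z|=1}p(z)(z^{-1}-x)^k(1-xz)^{\alpha+a}(1-x/z)^a\,\frac{dz}z .$$
A circle of radius $\varepsilon$ about $x$ contributes $O(\varepsilon^{2\operatorname{Re}a+2})$, which tends to $0$.

The beta factor is nonzero. So (1) says that the Laurent coefficients of $z^0,\dots,z^{n-1}$ in $p(z)(1-xz)^{\alpha+a}(1-x/z)^a$ vanish. Replacing $z$ by $xz$ gives
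$$P(z)W(z)(1-1/z)^a=z^nf_+(z)+f_-(z)\qquad(1<|z|<1/t),\tag{3}$$
where $f_+$ is holomorphic in $|z|<1/t$, and $f_-$ is holomorphic in $|z|>1$ and vanishes at $\infty$.

Put $h=f_+/W$ and $g=(1-1/z)^{-a}f_-$. Then (2) holds on the annulus, and (2) itself continues $g$ to the complement of $[0,1]$. ∎

Put $\psi=AW$, and let $\kappa$ be the coefficient of $z^n$ in $P$. We read (2) in two ways.

First, $\psi h=PW-g$. Let $L$ be a positively oriented simple loop around $[0,1]$ in $|s|<1/t$. Then $PW$ is holomorphic inside $L$, while $g$ is holomorphic outside $L$ and vanishes at $\infty$. By Cauchy's formula,
$$\frac1{2\pi i}\oint_L\frac{\psi(s)h(s)}{s-z}\,ds=\begin{cases}g(z),&z\text{ outside }L,\\ P(z)W(z),&z\text{ inside }L.\end{cases}\tag{4}$$

Second, $h=P/A-g/\psi$, where $P/A$ is holomorphic in $|s|>1$ and tends to $\kappa$ at $\infty$. Hence
$$h(z)=\kappa-\frac1{2\pi i}\oint_{|s|=R}\frac{g(s)}{\psi(s)}\,\frac{ds}{s-z}\qquad(|z|<R).\tag{5}$$

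## 3. The size of $\psi$

For $0<|z|\le R$ and $z\ne1$,
$$|\psi(z)|\asymp e^{n\phi(z)}\Big|\frac z{z-1}\Big|^{\operatorname{Re}a},\qquad \phi(z)=\log|z|+\Big(\frac1\mu-1\Big)\log\Big|\frac{1-tz}{1-t}\Big| .\tag{6}$$
In this disc $\phi$ increases along rays, because
$$\frac{\partial\phi}{\partial\log|z|}=1-\Big(\frac1\mu-1\Big)\operatorname{Re}\frac{tz}{1-tz}\ \ge\ \frac{1-t|z|/\mu}{1-t|z|}\ \ge\ c .$$
Also $\phi\to-\infty$ at $0$, $\phi\ge0$ on the unit circle, and $\phi(1)=0$.

The same statements hold for the function $\tilde\phi$ defined with $\tilde\mu$ in place of $\mu$. So $\tilde\phi$ has exactly one zero on each ray in $|z|\le R$. By the implicit function theorem, these zeros form a Jordan curve in $\overline{\mathbb D}$ through $1$. This is $\Gamma_1$.

The derivative bound gives $|\tilde\phi|\ge c$ off $U$, and $\phi-\tilde\phi\to0$ uniformly. Off $U$ we have $|z-1|\ge\eta$, and in the exterior also $|z|\ge\eta$. Near $0$, the product $e^{\phi(z)}|z|^{\operatorname{Re}a}$ is bounded because $\operatorname{Re}a>-1$. Thus (6) gives, for $|z|\le R$,
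$$|\psi|\ge e^{cn}\ \text{ on }\operatorname{Ext}\Gamma_1\setminus U,\qquad |\psi|\le e^{-cn}\ \text{ on }\operatorname{Int}\Gamma_1\setminus U.\tag{7}$$
The first bound applies in particular on $r\le|z|\le R$.

Near $[0,1]$ we rescale:
$$s=1+v/\Lambda,\qquad \Psi(v)=\Lambda^{-a}\psi(s),\qquad m(v)=v^{-a}e^v .$$

**Lemma 4.** *Fix $\rho,\varepsilon>0$. If $\operatorname{dist}(v,[-\Lambda,0])\le\rho$ and $|v|\ge\varepsilon$, then*
$$|\Psi(v)|\le Ce^{-|v|/2},\qquad |\Psi(v)-m(v)|\le Cn^{-1}e^{-|v|/4}.$$

*Proof.* Choose $y\in[0,1]$ with $|s-y|\le\rho/\Lambda$. The inequality $|w|\le e^{|w|-1}$ gives
$$|s|^{n-1}\Big|\frac{1-ts}{1-t}\Big|^\alpha\le C\exp\Big(-n(1-y)+\frac{\alpha t(1-y)}{1-t}\Big)=Ce^{-\Lambda(1-y)}\le Ce^{-|v|}.$$
The remaining factors of $|\Psi(v)|$ are at most $C|s|^{1+\operatorname{Re}a}|v|^{-\operatorname{Re}a}\le Ce^{|v|/2}$. This proves the first bound. The function $m$ satisfies the same bound, since $\operatorname{Re}v\le2\rho-|v|$.

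For $|v|\ge\sqrt n$, these two estimates imply the second bound. For $|v|\le\sqrt n$, Taylor's formula and the definition of $\Lambda$ give
$$\Psi(v)=v^{-a}\Big(1+\frac v\Lambda\Big)^{n+a}\Big(1-\frac{tv}{(1-t)\Lambda}\Big)^{\alpha+a}=m(v)\big(1+O(|v|^2/n)\big),$$
which implies it too. ∎

Let $L_\rho$ be the positively oriented curve of points at distance $\rho$ from $[-\Lambda,0]$. In (4) we always take $L=1+L_\rho/\Lambda$ with $\rho$ fixed. This loop shrinks to $[0,1]$ as $n\to\infty$.

## 4. Proof of Theorem 1

### Step 1. Existence, uniqueness and $h\approx1$

Let $P$ be as in Lemma 3, and put $M=\max_{|z|\le r}|h|$. By (4) with $\rho=1$ and Lemma 4,
$$|g(z)|\le CMn^{\operatorname{Re}a-1}\qquad(|z|\ge r).\tag{8}$$
Insert this in (5) and use (7). The result is
$$\max_{|z|\le r}|h-\kappa|\le Ce^{-cn}M .$$

If $\kappa=0$, this forces $M=0$ for large $n$. Then $h=0$, $g=0$ and $P=0$. So no nonzero polynomial of degree less than $n$ satisfies (1). Equivalently, the matrix $\big(\int z^j\bar z^k\,d\nu\big)_{0\le j,k<n}$ is invertible. Hence $P_n$ exists and is unique.

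From now on $P=P_n$ and $\kappa=1$. The same inequality gives $M\le2$, and then
$$h(z)=1+O(e^{-cn})\qquad(|z|\le r).\tag{9}$$

### Step 2. Proof of (c)

Let $H_\rho$ be the Hankel contour of points at distance $\rho$ from $(-\infty,0]$. Hankel's formula [DLMF, 5.9.2] states that
$$\frac1{2\pi i}\int_{H_\rho}v^{-\sigma}e^v\,dv=\frac1{\Gamma(\sigma)}\qquad(\sigma\in\mathbb C).$$
Suppose $f$ is continuous and $|f(v)|\le1+|v|$ on $L_\rho\cup H_\rho$. Then Lemma 4 and (9) give
$$\oint_{L_\rho}\Psi(v)h(s)f(v)\,dv=\int_{H_\rho}m(v)f(v)\,dv+O(n^{-1}).\tag{10}$$
Indeed, the contours coincide in $\operatorname{Re}v\ge-\Lambda$, and their remaining parts contribute exponentially little.

In the rescaled variables, (4) reads
$$I_\rho(\zeta):=\frac1{2\pi i}\oint_{L_\rho}\frac{\Psi(v)h(s)}{v-\zeta}\,dv=\begin{cases}\Lambda^{-a}g(z),&\zeta\text{ outside }L_\rho,\\ \Lambda^{-a}P_n(z)W(z),&\zeta\text{ inside }L_\rho.\end{cases}\tag{11}$$
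If $|z-1|\le\delta/n$, then $|\zeta|\le\delta$. Take $\rho=\delta+1$ and
$$f(v)=\frac1{v-\zeta}=\sum_{k\ge0}\zeta^kv^{-k-1}.$$
The series converges uniformly on $H_\rho$. So (10) and Hankel's formula give $I_\rho(\zeta)=E_a(\zeta)+O(1/n)$. By (11), this is (c).

### Step 3. Proof of (d)

Here $c\le|\zeta|\le Cn$, and by continuity we may assume $z\notin[0,1]$. Take $\rho=1$ if $\operatorname{dist}(\zeta,[-\Lambda,0])\ge2$, and $\rho=3$ otherwise. On $L_\rho$ we then have $|v-\zeta|\ge1$, so
$$|\zeta|\le|v|+|v-\zeta|\le(1+|v|)\,|v-\zeta|.\tag{12}$$
Consequently
$$\frac1{v-\zeta}=-\frac1\zeta+\frac v{\zeta(v-\zeta)}=-\frac1\zeta+O\Big(\frac{|v|^2}{|\zeta|^2}\Big).$$
Apply (10) with $f=1$ to the first term, and Lemma 4 to the second. Since $1/n\le C/|\zeta|$, we obtain
$$I_\rho(\zeta)=-\frac1{\Gamma(a)\zeta}+O(|\zeta|^{-2}).$$

If $\zeta$ is outside $L_\rho$, then $I_\rho(\zeta)=\Lambda^{-a}g(z)$. If $\zeta$ is inside, (2) and (11) show that the two quantities differ by $\Psi(\zeta)h(z)$, which is $O(e^{-|\zeta|/2})$ by Lemma 4. In both cases
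$$\Lambda^{-a}g(z)+\frac1{\Gamma(a)\zeta}=O(|\zeta|^{-2}).\tag{13}$$

To obtain a relative error that is uniform near $a=0$, enlarge $K$ to contain the disc $|a|\le\frac12$. By Cramer's rule $P_n$ is holomorphic in $a$ on this disc. Hence so are $f_+$, which is a Cauchy integral of the left side of (3), and $g(z)$. At $a=0$ the left side of (3) has no negative powers, so $g=0$. Thus the left side of (13) vanishes at $a=0$.

By Schwarz's lemma, the bound in (13) improves to $O(|a|\,|\zeta|^{-2})$. For $|a|\ge\frac12$ this improvement is automatic. Since $a=\Gamma(a+1)/\Gamma(a)$ and $\Gamma(a+1)$ is bounded on $K$, we conclude that
$$g(z)=\frac{\Lambda^{a-1}}{\Gamma(a)(1-z)}\big(1+O(|\zeta|^{-1})\big).\tag{14}$$
Now (2), (9) and (14) give (d).

### Step 4. Proof of (a) and (b)

Off $U$ we have $|z-1|\ge\eta$, so the relative error in (14) is $O(1/n)$.

In the interior, write $P_nW=g+\psi h$. Then (7), (9) and (14) give (b). If $a$ stays away from $0$, the main term of $g$ has modulus at least $cn^{-2}$ and absorbs the term $O(e^{-cn})$.

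In the exterior, write $P_n/A=h+g/\psi$. The same three estimates give (a) for $|z|\le r$, and in particular on the whole circle $|z|=r$. The function $P_n/A-1$ is holomorphic in $|z|>1$ and vanishes at $\infty$. The maximum principle extends (a) to $|z|\ge r$. ∎

## 5. Proof of Theorem 2

Let $\Delta$ be the Vandermonde determinant, and put
$$Z(x)=\int_{\mathbb D^n}|\Delta(z_1,\dots,z_n)|^2\prod_jd\nu(z_j).$$
The eigenvalues of $B_n$ have density proportional to $|\Delta|^2\prod_j(1-|z_j|^2)^{\alpha-1}$ on $\mathbb D^n$ [ZS]. So the required moment is $Z(x)$ divided by its value at $\gamma=0$.

By Andréief's identity, $Z=n!\det\big(\int z^j\bar z^kd\nu\big)_{0\le j,k<n}$. This is nonzero for $0<x\le x_*$ by Step 1. Write $\langle\cdot\rangle$ for the average against $Z^{-1}|\Delta|^2\prod_j d\nu(z_j)$. Heine's formula states that $\pi_n(z)=\langle\prod_j(z-z_j)\rangle$. Both identities are algebraic and hold for complex measures.

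Write $P_n(z)=z^n+\beta z^{n-1}+\cdots$. Since $\nu$ is invariant under $z\mapsto\bar z$,
$$\Big\langle\sum_j\operatorname{Re}z_j\Big\rangle=\Big\langle\sum_jz_j\Big\rangle=-x\beta .$$
Also $P_n/A=1+(\beta-a)/z+\cdots$ at infinity. Theorem 1(a) and Cauchy's estimate therefore give $\beta=a+O(e^{-cn})$.

Now substitute $z_j=(w_j+x)/(1+xw_j)$. With $d_j=(1-x^2)/|1+xw_j|^2$, we have
$$|z_i-z_j|^2=d_id_j|w_i-w_j|^2,\qquad 1-|z_j|^2=d_j(1-|w_j|^2),$$
$$d^2z_j=d_j^2\,d^2w_j,\qquad |z_j-x|^2=(1-x^2)\,d_j|w_j|^2 .$$
Hence
$$Z(x)=(1-x^2)^{n(N+2a)}\int_{\mathbb D^n}|\Delta(w)|^2\prod_j\frac{|w_j|^{2a}(1-|w_j|^2)^{\alpha-1}}{|1+xw_j|^{2(N+a)}}\,d^2w_j .$$
We may differentiate this under the integral sign for $0\le x<1$. Using $w_j/(1+xw_j)=(z_j-x)/(1-x^2)$, we find
$$\begin{aligned}(1-x^2)\frac{Z'}Z&=-2xn(N+2a)-2(N+a)\Big\langle\sum_j(\operatorname{Re}z_j-x)\Big\rangle\\&=2x\big[(N+a)\beta-na\big]\\&=2x\,a(\alpha+a)+O(e^{-cn}).\end{aligned}$$
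Integrating from $0$ gives
$$Z(x)=Z(0)\,(1-x^2)^{-a(\alpha+a)}\big(1+O(e^{-cn})\big).\tag{15}$$

At $x=0$ the moment matrix is diagonal, with entries $\pi\mathrm B(j+a+1,\alpha)$. Put $Q(k)=G(k+a+1)/G(k+1)$. Since $G(z+1)=\Gamma(z)G(z)$,
$$\mathbb E|\det B_n|^\gamma=\prod_{j=0}^{n-1}\frac{\mathrm B(j+a+1,\alpha)}{\mathrm B(j+1,\alpha)}=\frac{Q(n)Q(\alpha)}{G(1+a)\,Q(N)} .$$
The standard expansion [DLMF, §5.17]
$$\log G(z+1)=\tfrac12z^2\log z-\tfrac34z^2+\tfrac12z\log2\pi-\tfrac1{12}\log z+\text{const}+O(1/z),$$
valid as $z\to\infty$ in $\operatorname{Re}z>0$, gives
$$Q(k)=(2\pi)^{a/2}k^{ak+a^2/2}e^{-ak}\big(1+O(1/k)\big).$$
Since $n+\alpha=N$, it follows that
$$\mathbb E|\det B_n|^\gamma=\frac{(2\pi)^{a/2}}{G(1+a)}\,\mu^{an}(1-\mu)^{a\alpha}\big(n(1-\mu)\big)^{a^2/2}\big(1+O(n^{-1})\big).$$
Combining this with (15) and setting $a=\gamma/2$ proves Theorem 2. ∎

## 6. The four corrections are necessary

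This section is not needed for the proofs above. It justifies the differences between Theorem 1 and the printed statement of [DMMS, Theorem 1.1].

**Correction 1.** For $\gamma=0$ the weight is radial, so $P_n=z^n$. The printed interior formula contains the factor $1/\Gamma(0)=0$ and has no additive error, so it would give $P_n=0$.

**Correction 2.** For $a=1$ we have $\Gamma(1,\zeta)=e^{-\zeta}$. The printed local formula then reads $P_n=(1+O(1/n))/((z-1)W)$, which is unbounded near $z=1$.

The error in (c) is relative wherever $E_a(\zeta)$ is bounded away from zero. This covers the whole disc if $\delta$ is small. It cannot be relative at the zeros of $E_a$. For $a=1$, evaluating (4) by residues gives $g=h(1)/(1-z)$, so
$$(z-1)W(z)P_n(z)=z^{n+1}W(z)h(z)-h(1).$$
At $\zeta=2\pi i$ we have $E_1(\zeta)=(e^\zeta-1)/\zeta=0$. But there $|z^{n+1}W(z)|\ge1+c/n$, so $P_n(z)\ne0$ by (9).

**Corrections 3 and 4.** For $a=2$, evaluating (4) by residues and using (9) gives
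$$g(z)=\frac{d}{ds}\,\frac{s^{n+2}W(s)h(s)}{s-z}\bigg|_{s=1}=\frac{\Lambda}{1-z}\Big(1+\frac1\zeta+O(n^{-1})\Big)\qquad(|\zeta|\ge c).$$
So the error $1/(n|z-1|)$ in (d) is attained. At $z=1+2\delta/n$ both terms of (d) have order $n^2$, so the rapidly decaying relative error of the first term cannot absorb it. For fixed interior $z$ and fixed $x$, the same formula shows that replacing $\mu$ by $\tilde\mu$ causes a relative error of order $|\mu-\tilde\mu|$.

Finally, the accuracy claimed in [DMMS] for region (d) does hold once the main term is corrected.

**Proposition 5.** *In Theorem 1(d), the last factor may be replaced by $\zeta^{1-a}e^\zeta\,\Gamma(a,\zeta)+O(n^{-1})$.*

*Proof.* By continuity, assume that $\zeta$ is not real. Choose $\rho\in\{1,3,5\}$ so that $\zeta$ has distance at least $1$ from both $L_\rho$ and $H_\rho$. Each of these two conditions excludes at most one value of $\rho$. By (12), we may apply (10) to $f(v)=\zeta/(v-\zeta)$. This gives
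$$I_\rho(\zeta)=\frac1{2\pi i}\int_{H_\rho}\frac{m(v)}{v-\zeta}\,dv+O\Big(\frac1{n|\zeta|}\Big).$$
Inside $H_\rho$ the integral term equals $E_a(\zeta)$, by Step 2 and analytic continuation. Outside $H_\rho$ it equals $E_a(\zeta)-m(\zeta)$, by the residue theorem.

We compare this with (11). Outside $H_\rho$ we have $I_\rho=\Lambda^{-a}g$. Between $L_\rho$ and $H_\rho$ the same holds, and $m(\zeta)$ is exponentially small because $\operatorname{Re}\zeta\le-\Lambda$. Inside $L_\rho$ we have $I_\rho=\Lambda^{-a}g+\Psi h$, and $\Psi h-m=O(n^{-1}e^{-|\zeta|/4})$ by Lemma 4 and (9). In all three cases,
$$\Lambda^{-a}g(z)-\big(E_a(\zeta)-m(\zeta)\big)=O\Big(\frac1{n|\zeta|}\Big).$$
The left side vanishes at $a=0$. As in Step 3, the error therefore gains a factor $1/|\Gamma(a)|$. Since $E_a(\zeta)-m(\zeta)=-\zeta^{-a}e^\zeta\,\Gamma(a,\zeta)/\Gamma(a)$, the claim follows from (2) and (9). ∎

## References

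- **[B]** G. Baxter, *A norm inequality for a "finite-section" Wiener–Hopf equation*, Illinois J. Math. 7 (1963).
- **[BBLM]** F. Balogh, M. Bertola, S.-Y. Lee, K. T.-R. McLaughlin, *Strong asymptotics of the orthogonal polynomials with respect to a measure supported on the plane*, Comm. Pure Appl. Math. 68 (2015).
- **[BSY]** S.-S. Byun, S.-M. Seo, M. Yang, *Free energy expansions of a conditional GinUE and large deviations of the smallest eigenvalue of the LUE*, Comm. Pure Appl. Math. 78 (2025).
- **[BYY]** S.-S. Byun, M. Yang, E. Yoo, *Free energy expansion of determinantal Coulomb gases in the quadratic fields with a point charge*, arXiv:2605.29594.
- **[DLMF]** *NIST Digital Library of Mathematical Functions*, dlmf.nist.gov.
- **[DMMS]** A. Deaño, K. T.-R. McLaughlin, L. Molag, N. Simm, *Asymptotics for a class of planar orthogonal polynomials and truncated unitary matrices*, arXiv:2505.12633.
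- **[DS]** A. Deaño, N. Simm, *Characteristic polynomials of complex random matrices and Painlevé transcendents*, Int. Math. Res. Not. (2022).
- **[FO]** P. Flajolet, A. Odlyzko, *Singularity analysis of generating functions*, SIAM J. Discrete Math. 3 (1990).
- **[GC]** J. S. Geronimo, K. M. Case, *Scattering theory and polynomials orthogonal on the unit circle*, J. Math. Phys. 20 (1979).
- **[HW]** H. Hedenmalm, A. Wennman, *Planar orthogonal polynomials and boundary universality in the random normal matrix model*, Acta Math. 227 (2021).
- **[LY]** S.-Y. Lee, M. Yang, *Discontinuity in the asymptotic behavior of planar orthogonal polynomials under a perturbation of the Gaussian weight*, Comm. Math. Phys. 355 (2017).
- **[MMS]** A. Martínez-Finkelshtein, K. T.-R. McLaughlin, E. B. Saff, *Szegő orthogonal polynomials with respect to an analytic weight: canonical representation and strong asymptotics*, Constr. Approx. 24 (2006).
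- **[SSD]** A. Serebryakov, N. Simm, G. Dubach, *Characteristic polynomials of random truncations: moments, duality and asymptotics*, Random Matrices Theory Appl. 12 (2023).
- **[WW]** C. Webb, M. D. Wong, *On the moments of the characteristic polynomial of a Ginibre random matrix*, Proc. London Math. Soc. 118 (2019).
- **[ZS]** K. Życzkowski, H.-J. Sommers, *Truncations of random unitary matrices*, J. Phys. A 33 (2000).
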